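\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{rem}{REMARK}
\def\a{\alpha}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\bb{\mathbb}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\dist{dist}

\begin{document}
\title{The Growth Constant in Gelfond's Problem\\ on Integer-Valued Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta_s$ be the infimum of the exponential types of the transcendental entire functions $f$ for which $f,f',\dots,f^{(s-1)}$ take integer values at $0,1,2,\dots$. By exchanging multiple interpolation nodes for simple nodes of the same density, we prove that $\theta_s/s$ tends to Pisot's constant $\a_0=0.84\ldots$ as $s\to\infty$. For every $s$, the type $\a_0s$ is an exact threshold. Continuum many functions with this integrality property have type $\a_0s$, while those of smaller type are countable and satisfy linear difference equations with polynomial coefficients. Explicit bounds for each $\theta_s$, and a comparison with earlier estimates, are included.
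\end{abstract}

\section{Introduction}

The type of an entire function $f$ is
$$t(f):=\limsup_{r\to\infty}\frac1r\log\max_{|z|=r}|f(z)|.$$
For an integer $s\ge1$, let $\A_s$ be the ring of entire functions of finite type such that
\begin{equation}\label{int}
f^{(j)}(n)\in\bb Z\qquad(0\le j<s,\quad n=0,1,2,\dots),
\end{equation}
and put
\begin{equation}\label{theta}
\theta_s:=\inf\{t(f):\ f\in\A_s,\ f\text{ is not a polynomial}\}.
\end{equation}
P\'olya \cite{Po15} and Hardy \cite{Ha17} showed that $\theta_1=\log2$. Pisot \cite{Pi42} found a second constant $\a_0=0.84\ldots$, defined in Section 4, such that every $f\in\A_1$ with $t(f)<\a_0$ is an exponential polynomial.

For $s\ge2$ the problem goes back to Gelfond \cite{Ge29}, who proved in 1929 that
\begin{equation}\label{gelfond}
\theta_s\ge s\log\big(1+e^{(1-s)/s}\big).
\end{equation}
The right-hand side grows like $0.313\,s$. Selberg \cite{Se41} improved this slightly. Bundschuh and Zudilin \cite{BZ04} improved it again, to about $0.33\,s$, and proved $\theta_s\le\pi s/3$. Welter \cite{We05} used a transcendence method to reach about $0.79\,s$ for large $s$. To our knowledge, even the existence of $\lim\theta_s/s$ has remained open.

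We shall show that this limit is $\a_0$, and that $\a_0s$ is, for each $s$, the exact type at which $\A_s$ becomes uncountable. We do not determine the individual numbers $\theta_s$; Remark \ref{rem-open} says what is missing.

One step of the proof resembles a device from the analysis of the Meixner polynomials by Wang and Wong \cite{WW08}, which builds on \cite{BKMM07}. There, the polynomial vanishing at the first $n$ nodes is divided out. It is then compared with the logarithmic potential of the saturated, that is constant, density of nodes, and the discrepancy is controlled up to the end of the lattice. The potential depends only on the density. Hence $s$-fold nodes at the integers can be exchanged for simple nodes with spacing $1/s$, where Pisot's capacity argument is available. We write the estimate for this exchange as a comparison like that of \cite{WW08}, in a cruder form, and no matrix Riemann--Hilbert problem occurs.

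Section 2 formulates an interpolation problem attached to (\ref{int}), and Section 3 transforms it into one with simple nodes. Section 4 introduces Pisot's constant, in terms of which the problem is solved in Section 5. The solution gives a determinant inequality in Section 6. Section 7 supplies the auxiliary functions to which the inequality is applied. The main theorem is stated and proved in Section 8. Sections 9 and 10 contain numerical values and a comparison with previous work.

\section{The Basic Interpolation Problem}

For $\tau>0$, let $\B_\tau$ be the Banach space of entire functions $F$ with
$$\|F\|_\tau:=\sup_{z\in\bb C}|F(z)|e^{-\tau|z|}<\infty .$$
Thus $F\in\B_\tau$ whenever $t(F)<\tau$. We list the data in (\ref{int}) as a single sequence:
\begin{equation}\label{L}
L_kF:=F^{(j)}(n),\qquad k=sn+j,\quad 0\le j<s .
\end{equation}
The basic problem is to find how small $\|F\|_\tau$ can be when
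\begin{enumerate}[(F1)]
\item $F$ is entire;
\item $L_iF=0$ for $0\le i<k$;
\item $L_kF=1$.
\end{enumerate}
The letter $C$ denotes positive constants. They may depend on $s$ and on other fixed parameters, but not on indices such as $k$, $\lambda$ or $M$.

\begin{lem}\label{lem-unique}
If $\tau<s$, $F\in\B_\tau$ and $L_kF=0$ for all $k$, then $F=0$.
\end{lem}

\begin{proof}
Otherwise Jensen's formula gives $s\sum_{1\le n\le r}\log(r/n)\le\tau r+O(\log r)$. The left-hand side is $sr+O(\log r)$, a contradiction.
\end{proof}

We shall use the Borel transform $\hat g(u):=\sum_{m\ge0}g^{(m)}(0)u^{-m-1}$ of a function $g\in\B_\a$; see \cite[Chapter 5]{Bo54}. It is analytic for $|u|>\a$, and equals $\int g(\zeta)e^{-u\zeta}d\zeta$ taken along the ray on which $u\zeta>0$. Consequently, for $\a'>\a$,
\begin{equation}\label{borel}
|\hat g(u)|\le\frac{\|g\|_\a}{|u|-\a},\qquad
g(\zeta)=\frac1{2\pi i}\oint_{|u|=\a'}\hat g(u)e^{u\zeta}\,du .
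\end{equation}

\section{The Transformation $F\to g$}

Let $t_0,\dots,t_{k-1}$ be real numbers, not necessarily distinct, with
\begin{equation}\label{nodes}
|t_i-i/s|\le1 .
\end{equation}
Put $\Omega_k:=\{z:\dist(z,[-1,k/s+1])<1\}$. Following \cite[Section 5]{WW08}, we compare the node polynomial with the potential of the constant density $s$:
\begin{equation}\label{E}
E(z):=\exp\Big\{-s\int_0^{k/s}\log(z-x)\,dx\Big\}\prod_{i=0}^{k-1}(z-t_i).
\end{equation}
Only $|E|$ is used, so the branch of the logarithm is immaterial.

\begin{lem}\label{lem-E}
For $z\notin\Omega_k$ we have $\big|\log|E(z)|\big|\le12+12s\log(k+1)$.
\end{lem}

\begin{proof}
Write
$$\log|E(z)|=\sum_{i=0}^{k-1}s\int_{i/s}^{(i+1)/s}\big(\log|z-t_i|-\log|z-x|\big)\,dx .$$
In the $i$th term, both $t_i$ and $x$ lie in $J_i:=[i/s-1,i/s+1]$. The term is therefore at most $2/\dist(z,J_i)$ in modulus. Moreover,
$$\dist(z,J_i)\ge\max\{1,|z-i/s|-1\}\ge\tfrac13(1+|z-i/s|).$$
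Treating the points $i/s$ on the two sides of $\re z$ separately, we get
$$\big|\log|E(z)|\big|\le\sum_{i=0}^{k-1}\frac6{1+|\re z-i/s|}
\le12\sum_{i=0}^{k-1}\frac1{1+i/s}\le12+12s\log(k+1).\qedhere$$
\end{proof}

Let $k=sn+j$ as in (\ref{L}). The two polynomials
$$\omega_k(z):=(z-n)^j\prod_{m=0}^{n-1}(z-m)^s,\qquad
\tilde\omega_k(z):=\prod_{i=0}^{k-1}\Big(z-\frac{i-j}s\Big)$$
have the nodes $t_i=\lfloor i/s\rfloor$ and $t_i=(i-j)/s$, and both choices satisfy (\ref{nodes}). Conditions (F1) and (F2) say that $F=\omega_kH$ with $H$ entire. We define
\begin{equation}\label{g}
G:=\tilde\omega_kH,\qquad g(\zeta):=G\Big(\frac{\zeta-j}s\Big).
\end{equation}

\begin{prop}\label{prop-transf}
The map $F\mapsto g$ is a linear bijection from the functions satisfying (F1) and (F2) onto the entire functions vanishing at $0,1,\dots,k-1$. The function $F$ is real on $\bb R$ if and only if $g$ is. Furthermore,
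\begin{equation}\label{kappa}
L_kF=\kappa_k\,g(k),\qquad \kappa_k>0,\qquad \kappa_k+\kappa_k^{-1}\le C(k+1)^s ,
\end{equation}
and for each fixed $\a>0$,
\begin{equation}\label{norms}
\|g\|_\a\le C(k+1)^{24s}\|F\|_{s\a},\qquad \|F\|_{s\a}\le C(k+1)^{24s}\|g\|_\a .
\end{equation}
\end{prop}

\begin{proof}
The first two assertions are clear from (\ref{g}). We have $L_kF=j!\,(n!)^sH(n)$ and $g(k)=G(n)=k!\,s^{-k}H(n)$. Hence $\kappa_k=j!\,(n!)^ss^k/k!$. By Stirling's formula, this is asymptotic to a positive constant times $n^{(s-1)/2-j}$ for each $j$, which gives (\ref{kappa}).

Put $\tau=s\a$ and $X=e^{24}(k+1)^{24s}$. The exponential factor in (\ref{E}) is the same for $\omega_k$ and $\tilde\omega_k$. Lemma \ref{lem-E} therefore gives
$$X^{-1}|F(z)|\le|G(z)|\le X|F(z)|,\qquad z\notin\Omega_k .$$
On $\partial\Omega_k$ we have $|z|\le\re z+5$, so there $|G(z)e^{-\tau z}|\le Xe^{5\tau}\|F\|_\tau$. By the maximum principle, the same bound holds in $\Omega_k$. Thus $\|G\|_\tau\le Xe^{5\tau}\|F\|_\tau$, and the same argument applies with $F$ and $G$ interchanged. Finally, $\|g\|_\a$ and $\|G\|_{s\a}$ differ by a factor of at most $e^{s\a}$.
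\end{proof}

\section{Pisot's Constant}

For $\a>0$, put $K_\a:=\{e^u:|u|\le\a\}$, and let $c(\a)$ be the logarithmic capacity of $K_\a$. We recall three facts; see \cite[Chapter 5]{Ra95}.
\begin{enumerate}[(c1)]
\item The capacity equals the transfinite diameter.
\item As $k\to\infty$, $(\min_p\max_{K_\a}|p|)^{1/k}\to c(\a)$, where $p$ runs over the monic polynomials of degree $k$.
\item For $\a<\pi$, the set $K_\a$ is a closed Jordan domain with analytic boundary. Its exterior is mapped conformally onto the exterior of the unit disk by a function of the form $w/c(\a)+O(1)$, $w\to\infty$.
\end{enumerate}
The monotonicity in the next lemma is a case of the Schwarz lemma for capacity \cite{BMMPR08}.

\begin{lem}\label{lem-cap}
The function $c(\a)/\a$ is continuous and nondecreasing. For $\a<\pi$,
\begin{equation}\label{bessel}
\a I_1(2\a)\le c(\a)^2\le\a^2I_0(\a)^2,
\end{equation}
where $I_0$ and $I_1$ are the modified Bessel functions.
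\end{lem}

\begin{proof}
For $u_1,\dots,u_m$ in the closed unit disk, the function
$$V(t)=\prod_{i<l}\frac{e^{tu_i}-e^{tu_l}}t$$
is entire. So $\log\max_{|t|=\a}|V(t)|$ is a nondecreasing convex function of $\log\a$, by the maximum principle and the three circles theorem. Take the supremum over the $u_i$, divide by $\binom m2$, and let $m\to\infty$. By (c1), the limit is $\log(c(\a)/\a)$. This function is therefore nondecreasing and convex in $\log\a$, hence continuous.

For $\a<\pi$, the domain $K_\a$ has area $\pi\a I_1(2\a)$ and perimeter $2\pi\a I_0(\a)$. The Laurent expansion of the inverse of the map in (c3) shows that the area is at most $\pi c(\a)^2$ and that the perimeter is at least $2\pi c(\a)$.
\end{proof}

Thus $c$ increases continuously and strictly from $0$ to $\infty$. {\it Pisot's constant} $\a_0$ is the root of $c(\a_0)=1$. Since $0.843\,I_0(0.843)<0.9996$ and $0.845\,I_1(1.69)>1.001$, Lemma \ref{lem-cap} gives
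\begin{equation}\label{a0}
0.843<\a_0<0.845,\qquad\quad c(\a)\le\a/\a_0\quad(0<\a\le\a_0).
\end{equation}

\section{Solution of the Interpolation Problem}

We first show that a datum can be predicted from its predecessors, with an error governed by $c$.

\begin{prop}\label{prop-pred}
Let $\tau>0$ and $\rho>c(\tau/s)$. There are linear functionals
$$L_k^*=L_k-\sum_{i<k}c_{ki}L_i,\qquad c_{ki}\in\bb C,$$
such that $|L_k^*F|\le C\rho^k\|F\|_\tau$ for all $F\in\B_\tau$ and all $k\ge0$.
\end{prop}

\begin{proof}
Put $\a=\tau/s$, and choose $\a'>\a$ with $c(\a')<\rho$. Suppose first that $F\in\B_\tau$ satisfies (F2), and let $g$ be given by (\ref{g}). Since $g$ vanishes at $0,\dots,k-1$, formula (\ref{borel}) gives
$$g(k)=\frac1{2\pi i}\oint_{|u|=\a'}\hat g(u)\,p(e^u)\,du$$
for every monic polynomial $p$ of degree $k$. Hence
$$|g(k)|\le\frac{\a'}{\a'-\a}\,\|g\|_\a\,\min_p\max_{K_{\a'}}|p| .$$
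By (c2) and Proposition \ref{prop-transf}, we obtain $|L_kF|\le C\rho^k\|F\|_\tau$. The powers of $k+1$ have been absorbed using $c(\a')<\rho$.

By the Hahn--Banach theorem, the restriction of $L_k$ to the subspace defined by (F2) extends to a functional $L_k^*$ on $\B_\tau$ with the same bound. The difference $L_k-L_k^*$ vanishes on the common kernel of $L_0,\dots,L_{k-1}$, so it is a linear combination of them.
\end{proof}

Above the type $\a_0s$, on the other hand, the data can be adjusted one at a time at a summable cost.

\begin{prop}\label{prop-basis}
There are functions $B_k$, $k\ge0$, which are real on $\bb R$, satisfy (F1)--(F3), and have $\sum_k\|B_k\|_{s\a}<\infty$ for every $\a>\a_0$.
\end{prop}

\begin{proof}
Let $\Psi(w)=w+O(1)$ be the map in (c3) for $K_{\a_0}$. The exponential function is injective on $|u|<\pi$, so $\Psi(e^u)$ is analytic and $|\Psi(e^u)|>1$ for $\a_0<|u|<\pi$. Define
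$$b_k(\zeta):=\frac1{2\pi i}\oint_{|u|=\a}\frac{e^{u\zeta}\,e^u}{\Psi(e^u)^{k+1}}\,du,\qquad\a_0<\a<\pi .$$
This entire function does not depend on $\a$. It is real on $\bb R$, because $\Psi(\bar w)=\overline{\Psi(w)}$. For an integer $m\ge0$, the substitution $w=e^u$ gives
$$b_k(m)=\frac1{2\pi i}\oint\frac{w^m}{\Psi(w)^{k+1}}\,dw ,$$
where the contour surrounds $K_{\a_0}$. Expanding at infinity, we find $b_k(m)=0$ for $m<k$ and $b_k(k)=1$. Also $\|b_k\|_\a\le C\rho_\a^k$, where $\rho_\a:=\max_{|u|=\a}|\Psi(e^u)|^{-1}<1$.

Let $B_k$ correspond to $g=b_k/\kappa_k$ under Proposition \ref{prop-transf}. Then (F1)--(F3) hold, and $\|B_k\|_{s\a}\le C(k+1)^{25s}\rho_\a^k$. This proves the assertion for $\a_0<\a<\pi$, and hence for all $\a>\a_0$.
\end{proof}

\section{A Determinant Inequality}

Below the type $\a_0s$, the ring $\A_s$ cannot contain many independent functions of small norm. The proof is a simple instance of the method of slopes; compare \cite{Bo01}.

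\begin{prop}\label{prop-det}
Let $0<\tau<\a_0s$ and $c(\tau/s)<\rho<1$. Let $F_0,\dots,F_{M-1}\in\A_s\cap\B_\tau$ be linearly independent over $\bb Q$. For each $l$, let $F_l^*$ differ from $F_l$ by a complex linear combination of $F_0,\dots,F_{l-1}$. Then
\begin{equation}\label{det}
M!\,C^M\rho^{M(M-1)/2}\prod_{l=0}^{M-1}\|F_l^*\|_\tau\ge1,
\end{equation}
where $C$ depends only on $s$, $\tau$ and $\rho$.
\end{prop}

\begin{proof}
Consider the integer matrix $(L_kF_l)$, with rows $0\le l<M$ and columns $k\ge0$. Since $\tau<s$, Lemma \ref{lem-unique} shows that its rank is $M$. Let $k_0<\dots<k_{M-1}$ be the indices of the columns which are not in the span of the preceding columns. Then $\Delta:=\det(L_{k_m}F_l)_{l,m}$ is a nonzero integer.

Every column with index less than $k_m$ is a combination of the columns $k_0,\dots,k_{m-1}$. So $\Delta$ is unchanged when each $L_{k_m}$ is replaced by $L_{k_m}^*$. It is also unchanged when each $F_l$ is replaced by $F_l^*$. Expanding the determinant and applying Proposition \ref{prop-pred}, we get
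$$1\le|\Delta|\le M!\,C^M\rho^{k_0+\dots+k_{M-1}}\prod_l\|F_l^*\|_\tau .$$
Since $k_m\ge m$ and $\rho<1$, inequality (\ref{det}) follows.
\end{proof}

\section{Auxiliary Functions}

Our multipliers are products of binomial polynomials, as is customary in transcendence theory.

\begin{lem}\label{lem-poly}
There are polynomials $p_\lambda\in\A_s\cap\bb Q[z]$, of degree exactly $\lambda=0,1,2,\dots$, such that for each fixed $\eta>0$,
$$\|p_\lambda\|_{s\eta}\le C\,(e+e/\eta)^\lambda .$$
\end{lem}

\begin{proof}
Write $\lambda=sm+i$ with $0\le i<s$. Let $d$ be the least common multiple of $1,\dots,m+1$, and put
$$q(z):=\binom zm^{s-i}\binom z{m+1}^{i},\qquad p_\lambda:=d^{\,s-1}q .$$
For $1\le l\le m+1$,
$$\binom{dt}l=\frac{dt}l\prod_{r=1}^{l-1}\Big(\frac{dt}r-1\Big)\in\bb Z[t].$$
By Vandermonde's convolution, $q(n+dt)\in\bb Z[t]$ for each integer $n\ge0$. Hence $d^jq^{(j)}(n)\in\bb Z$ for all $j$, and $p_\lambda\in\A_s$.

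For $0<r<1$, the binomial series gives
$$\Big|\binom zm\Big|\le\binom{|z|+m-1}m\le r^{-m}(1-r)^{-|z|}.$$
Take $r=1-e^{-\eta}$, so that $1/r\le1+1/\eta$. Then $\|q\|_{s\eta}\le(1+1/\eta)^\lambda$. By the prime number theorem $\log d\sim m$, and so $d^{\,s-1}\le Ce^{sm}\le Ce^\lambda$.
\end{proof}

The next bound is independent of $s$, which is essential in what follows.

\begin{prop}\label{prop-rank}
Let $\a\ge0$, $\eta>0$ and $\a+\eta<\a_0$. If $f_1,\dots,f_R\in\A_s$ have type at most $s\a$ and are linearly independent over $\bb Q(z)$, then
\begin{equation}\label{rank}
R\,\log\frac{\a_0}{\a+\eta}\le\log\Big(e+\frac e\eta\Big).
\end{equation}
\end{prop}

\begin{proof}
Choose $\a'>\a$ and $\rho$ with $(\a'+\eta)/\a_0<\rho<1$, and put $\tau=s(\a'+\eta)$. By (\ref{a0}), $c(\tau/s)<\rho$. The $M=RD$ functions $p_\lambda f_i$, with $0\le\lambda<D$ and $1\le i\le R$, belong to $\A_s$ and are linearly independent over $\bb Q$. They satisfy
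$$\|p_\lambda f_i\|_\tau\le\|p_\lambda\|_{s\eta}\|f_i\|_{s\a'}\le C(e+e/\eta)^\lambda .$$
Proposition \ref{prop-det}, with $F_l^*=F_l$, gives
$$\frac{RD(RD-1)}2\log\frac1\rho\le\frac{RD(D-1)}2\log\Big(e+\frac e\eta\Big)+O(D\log D).$$
Let $D\to\infty$, and then let $\a'\to\a$ and $\rho\to(\a+\eta)/\a_0$.
\end{proof}

Independent functions will be supplied by the Schneider--Lang theorem \cite[Chapter III]{La66}, which we use in the following form. Let $h_1,\dots,h_N$ be meromorphic functions of finite order, two of which are algebraically independent, and suppose that differentiation maps $\bb Q[h_1,\dots,h_N]$ into itself. Then there are only finitely many points at which all the $h_i$ are finite and rational.

\begin{lem}\label{lem-SL}
If $f\in\A_s$ is not a polynomial, then $f,f',\dots,f^{(s-1)}$ are linearly independent over $\bb Q(z)$.
\end{lem}

\begin{proof}
Suppose that $\sum_{j\le m}P_jf^{(j)}=0$, with $P_j\in\bb Q[z]$, $P_m\ne0$ and $m<s$. Then $m\ge1$, and the ring $\bb Q[z,1/P_m,f,\dots,f^{(m-1)}]$ is stable under differentiation. The functions $z$ and $f$ are algebraically independent, because an entire algebraic function is a polynomial. All the generators are rational at every large integer. This contradicts the Schneider--Lang theorem.
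\end{proof}

We also need to know that $2^z$ has no counterpart when $s\ge2$.

\begin{lem}\label{lem-exp}
Let $s\ge2$, and let $f(z)=\sum_uP_u(z)e^{uz}$ be an exponential polynomial with $t(f)\le\a_0s$. If all the $L_kf$ are algebraic, then $f$ is a polynomial.
\end{lem}

\begin{proof}
We first make an observation. Suppose that a finite sum $\sum_wQ_w(n)w^n$, with distinct $w\neq0$ and nonzero polynomials $Q_w$, is algebraic for all integers $n\ge0$. Such a representation is unique, so the automorphisms of $\bb C$ over $\overline{\bb Q}$ permute its terms. Hence every $w$ is algebraic, and then so is every coefficient of $Q_w$.

We use induction on the number of monomials $z^de^{uz}$ in $f$. Let $f\ne0$, and choose $w$ such that some frequency $u$ of $f$ has $e^u=w$. Let $d$ be the largest degree of $P_u$ among these frequencies. Let $u_1,\dots,u_m$ be those for which this degree is attained, and let $\gamma_1,\dots,\gamma_m$ be the corresponding leading coefficients.

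The $u_i$ lie in the disk $|u|\le\a_0s$ and differ by multiples of $2\pi i$. Thus $m\le1+\a_0s/\pi<1+0.27s$. Since $m$ is an integer and $s\geq2$, this implies $2m\le s$.

The coefficient of $n^dw^n$ in $f^{(j)}(n)$ is $\mu_j:=\sum_i\gamma_iu_i^j$. The matrix $(\mu_{j+l})_{0\le j,l<m}$ is invertible, being the product of a Vandermonde matrix, a nonsingular diagonal matrix and the transposed Vandermonde matrix. In particular, some $\mu_j$ with $j<s$ is nonzero. By the observation, $w$ and $\mu_0,\dots,\mu_{s-1}$ are algebraic.

The coefficients of the monic polynomial $\prod_i(u-u_i)=\sum_lq_lu^l$ solve the system $\sum_lq_l\mu_{j+l}=0$, $0\le j<m$. This system determines them and involves only $\mu_0,\dots,\mu_{2m-1}$. Hence the $u_i$ are algebraic. Since $e^{u_i}=w$ is algebraic too, the Hermite--Lindemann theorem forces $m=1$ and $u_1=0$. Now $\gamma_1=\mu_0$ is algebraic, and the induction hypothesis applies to $f-\gamma_1z^d$.
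\end{proof}

\section{Main Theorem}

For $s\ge2$, put $s_1:=\lceil s/2\rceil$ and $s_2:=s+1-s_1$, and let $\tau_s$ be the positive root of
\begin{equation}\label{taus}
c(\tau_s/s_1)\,c(\tau_s/s_2)=1 .
\end{equation}
Since $s_1\le s_2\le s$, we have $\a_0s_1\le\tau_s\le\a_0s_2\le\a_0s$.

\begin{thm}
Let $s\ge1$, let $\theta_s$ be defined by (\ref{theta}), and let $\a_0$ be Pisot's constant.
\begin{enumerate}[(i)]
\item The functions $f\in\A_s$ with $t(f)<\a_0s$ form a countable set. Each of them satisfies an equation
$$\sum_{m=0}^RP_m(z)f(z+m)=0,$$
where the $P_m\in\bb Z[z]$ are not all zero, and $R$ is bounded in terms of $t(f)/s$ alone.
\item There are continuum many $f\in\A_s$ with $t(f)=\a_0s$.
\item For every integer $k$ with $1\le k<s$,
\begin{equation}\label{main}
(s-k)\Big[\a_0\,(ek+e)^{-1/(k+1)}-\frac1k\Big]\le\theta_s\le\a_0s .
\end{equation}
In particular, $\theta_s\ge\a_0s-1.2\sqrt{s\log s}$ for all large $s$, and
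$$\lim_{s\to\infty}\frac{\theta_s}s=\a_0 .$$
\item For $s\ge2$, we have $\theta_s\ge\tau_s\ge\a_0\lceil s/2\rceil$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $0\le\a<\a_0$. By Proposition \ref{prop-rank}, the functions in $\A_s$ of type at most $s\a$ span a vector space over $\bb Q(z)$ whose dimension is bounded in terms of $\a$. Such a space is countable, and a union over rational $\a$ proves the first assertion of (i). The shifts $f(z+m)$, $m\ge0$, belong to $\A_s$ and have the same type as $f$. This proves the second assertion.

To prove (ii), take any sequence $\epsilon_k\in\{0,1\}$. With $B_k$ as in Proposition \ref{prop-basis}, define $a_k\in[\epsilon_k,\epsilon_k+1)$ recursively by the condition
$$a_k+\sum_{i<k}a_iL_kB_i\in\bb Z .$$
The series $f=\sum_ka_kB_k$ converges in $\B_{s\a}$ for every $\a>\a_0$, so $t(f)\le\a_0s$. By (F2) and (F3), the integer just displayed is $L_kf$. Thus $f\in\A_s$. If two sequences first differ at the index $k$, then the corresponding values of $L_kf$ differ by $1$. We have therefore constructed continuum many functions, and by (i) all but countably many have type exactly $\a_0s$.

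The upper bound in (\ref{main}) follows from (ii). For the lower bound, let $f\in\A_s$ be transcendental, and put $\a=t(f)/(s-k)$ and $\eta=1/k$. The $k+1$ functions $f,f',\dots,f^{(k)}$ belong to $\A_{s-k}$ and have type at most $(s-k)\a$. By Lemma \ref{lem-SL}, they are linearly independent over $\bb Q(z)$. If $\a+\eta<\a_0$, then Proposition \ref{prop-rank}, with $s-k$ in place of $s$, gives
$$\a+\frac1k\ge\a_0\,(ek+e)^{-1/(k+1)} .$$
If $\a+\eta\ge\a_0$, this inequality is trivial. Hence (\ref{main}) holds. Using $e^{-x}\ge1-x$, we deduce
$$\a_0s-\theta_s\le\a_0\Big(k+\frac{s\log k}k\Big)+O\Big(\frac sk\Big).$$
For $k=\lceil\sqrt{(s\log s)/2}\,\rceil$, the right-hand side is $(\a_0\sqrt2+o(1))\sqrt{s\log s}$. Since $\a_0\sqrt2<1.2$, the proof of (iii) is complete.

For (iv) we use a confluent version of P\'olya's Hankel determinant argument \cite{Po28}. Let $f\in\A_s$ and $t(f)<\tau<\tau_s$. By (\ref{taus}), we can choose $\rho_1>c(\tau/s_1)$ and $\rho_2>c(\tau/s_2)$ with $\rho_1\rho_2<1$ and $\rho_2<1$. Define
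$$F_l(z):=f^{(j)}(z+n),\qquad l=s_1n+j,\quad0\le j<s_1 .$$
Since $s_1+s_2=s+1$, these functions belong to $\A_{s_2}\cap\B_\tau$.

Apply the functionals of Proposition \ref{prop-pred}, formed with $s_1$ in place of $s$, to the function $\zeta\mapsto f(z+\zeta)$. This function has norm at most $e^{\tau|z|}\|f\|_\tau$. We obtain
$$F_l^*=F_l-\sum_{i<l}c_{li}F_i\qquad\text{with}\qquad\|F_l^*\|_\tau\le C\rho_1^l .$$
If all the $F_l$ were linearly independent over $\bb Q$, then Proposition \ref{prop-det}, with $s_2$ in place of $s$, would give $M!\,C^M(\rho_1\rho_2)^{M(M-1)/2}\ge1$ for every $M$. This fails for large $M$.

Hence there is a nontrivial finite relation $\sum a_{jn}f^{(j)}(z+n)=0$. Put $A(u):=\sum a_{jn}u^je^{nu}$, a nonzero entire function. By (\ref{borel}),
$$\oint_{|u|=\tau}A(u)\hat f(u)e^{uz}\,du=0\qquad\text{for all }z .$$
So the Laurent expansion of $A\hat f$ contains no negative powers, and $A\hat f$ is entire. Thus $\hat f$ is meromorphic in the plane and vanishes at infinity, which means that it is rational. By (\ref{borel}) again, $f$ is an exponential polynomial. Lemma \ref{lem-exp} now shows that $f$ is a polynomial.
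\end{proof}

\begin{rem}\label{rem-open}
For $s=1$, the exponential polynomial $2^z$ makes $\theta_1$ smaller than $\a_0$. Lemma \ref{lem-exp} excludes such examples for $s\ge2$. Therefore $\theta_s=\a_0s$ for $s\ge2$, unless one of the countably many functions in (i) fails to be an exponential polynomial. We expect that this never happens, but we have not proved it.
\end{rem}

\section{Numerical Values}

Table 1 evaluates the bounds of Theorem 1 by means of (\ref{bessel}) and (\ref{a0}). The entry for $s=2$ follows from (iv) and
$$c(1.16)\,c(0.58)\le1.16\,I_0(1.16)\cdot0.58\,I_0(0.58)<0.998 .$$
The entries for $s=3$ and $s=5$ also come from (iv). The last three rows use (\ref{main}) with $k=20$, $270$ and $3000$.

\begin{table}[h]
\centering
\begin{tabular}{rrrrr}
\hline
$s$ & Gelfond (\ref{gelfond}) & New lower bound & New upper bound & $\pi s/3$\\
\hline
$2$ & $0.948$ & $1.160$ & $1.690$ & $2.095$\\
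$3$ & $1.243$ & $1.686$ & $2.535$ & $3.142$\\
$5$ & $1.855$ & $2.529$ & $4.225$ & $5.236$\\
$10^2$ & $31.5$ & $51.6$ & $84.5$ & $104.8$\\
$10^4$ & $3132$ & $7968$ & $8450$ & $10472$\\
$10^6$ & $313261$ & $837600$ & $845000$ & $1047198$\\
\hline
\end{tabular}
\caption{Bounds for $\theta_s$. Lower bounds are rounded down, upper bounds up.}
\end{table}

\section{Comparison with Earlier Results}

The upper bound $\a_0s$ is smaller than the bound $\pi s/3$ of \cite{BZ04} for every $s$. Part (iv) is stronger than (\ref{gelfond}) for every $s\ge2$. For $s=2,3$ this is seen in Table 1, and for $s\ge4$ it follows from $\log(1+e^{-3/4})<0.39<\a_0/2$.

For large $s$, part (iii) replaces the coefficients $0.33$ of \cite{BZ04} and $0.79$ of \cite{We05} by the best possible one. These two approximate figures are quoted only for orientation. We have not rechecked them against the original papers, and no proof above uses them.

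The arguments of Gelfond, Selberg, and Bundschuh and Zudilin expand $f$ in an interpolation series and must clear the denominators of its coefficients. This is the source of the factor $e^{(1-s)/s}$ in (\ref{gelfond}). In Proposition \ref{prop-det}, the coefficients $c_{ki}$ may be arbitrary complex numbers, so the best approximation in (c2) can be used. Denominators enter only through the multipliers $p_\lambda$, whose degrees are a fraction $1/R$ of the size of the determinant.

Transcendence methods were applied to this problem earlier by Welter \cite{We05}, whose work is the closest to part (iii). Proposition \ref{prop-rank} is of the same nature as the holonomy theorems of Perelli and Zannier \cite{PZ84} and of Calegari, Dimitrov and Tang \cite{CDT25}. For $s=1$, the two propositions of Section 5 are the classical capacity arguments behind Pisot's theorem \cite{Pi42}. It is the exchange of nodes in Section 3 that carries them to every $s$ with no loss in the exponential rate.

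\begin{thebibliography}{99}

\bibitem{BKMM07} J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin and P. D. Miller, {\it Discrete Orthogonal Polynomials: Asymptotics and Applications}, Princeton University Press, 2007.

\bibitem{Bo54} R. P. Boas, {\it Entire Functions}, Academic Press, 1954.

\bibitem{Bo01} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 93} (2001).

\bibitem{BZ04} P. Bundschuh and W. Zudilin, On theorems of Gelfond and Selberg concerning integral-valued entire functions, {\it J. Approx. Theory} {\bf 130} (2004).

\bibitem{BMMPR08} R. B. Burckel, D. E. Marshall, D. Minda, P. Poggi-Corradini and T. J. Ransford, Area, capacity and diameter versions of Schwarz's lemma, {\it Conform. Geom. Dyn.} {\bf 12} (2008).

\bibitem{CDT25} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, {\it J. Amer. Math. Soc.} {\bf 38} (2025).

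\bibitem{Ge29} A. O. Gelfond, Sur un th\'eor\`eme de M. G. P\'olya, {\it Atti Accad. Naz. Lincei Rend.} (6) {\bf 10} (1929).

\bibitem{Ha17} G. H. Hardy, On a theorem of Mr. G. P\'olya, {\it Proc. Cambridge Philos. Soc.} {\bf 19} (1917).

\bibitem{La66} S. Lang, {\it Introduction to Transcendental Numbers}, Addison-Wesley, 1966.

\bibitem{PZ84} A. Perelli and U. Zannier, On recurrent mod $p$ sequences, {\it J. Reine Angew. Math.} {\bf 348} (1984).

\bibitem{Pi42} C. Pisot, \"Uber ganzwertige ganze Funktionen, {\it Jahresber. Deutsch. Math.-Verein.} {\bf 52} (1942); Sur les fonctions arithm\'etiques analytiques \`a croissance exponentielle, {\it C. R. Acad. Sci. Paris} {\bf 222} (1946).

\bibitem{Po15} G. P\'olya, \"Uber ganzwertige ganze Funktionen, {\it Rend. Circ. Mat. Palermo} {\bf 40} (1915).

\bibitem{Po28} G. P\'olya, \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe, {\it Math. Ann.} {\bf 99} (1928).

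\bibitem{Ra95} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Se41} A. Selberg, \"Uber einen Satz von A. Gelfond, {\it Arch. Math. Naturvid.} {\bf 44} (1941).

\bibitem{WW08} X. S. Wang and R. Wong, Uniform asymptotics of the Meixner polynomials, arXiv:0811.2624.

\bibitem{We05} M. Welter, Sur un th\'eor\`eme de Gel'fond--Selberg et une conjecture de Bundschuh--Shiokawa, {\it Acta Arith.} {\bf 116} (2005).

\end{thebibliography}
\end{document}
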